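\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TD}{\mathbb{TD}_n}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\AUT}{\mathrm{AUT}}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\Opm}{\mathrm{O}^{\pm}(n,n,\Z)}
\newcommand{\Onn}{\mathrm{O}(n,n,\Z)}
\newcommand{\Ohat}{\widehat{\mathrm{O}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\so}{\mathfrak{so}(n,\Z)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\eps}{\epsilon}

\title{A short computation of the\\ categorical symmetries of T-duality}
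\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldorf proved that the automorphism 2-group of the T-duality 2-group is a non-central
extension of the integral split pseudo-orthogonal group, that this extension is 2-torsion,
and that it splits over several subgroups. We give a short and elementary proof. It rests on
a normal form for automorphisms in which the multiplicator is an alternating bilinear form,
and which is preserved under composition. As a by-product we show that the full extension
splits if and only if the torus fibres have dimension at most two.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological T-duality relates pairs of principal $\mathbb{T}^n$-bundles that carry classes in
third integral cohomology. Bunke, Rumpf, and Schick found a classifying space for such
correspondences, on which the group $\Onn$ acts up to homotopy \cite{BRS}. Nikolaus and
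Waldorf refined this space to a strict Lie 2-group $\TD$ \cite{NW}, one of Ganter's categorical
tori \cite{Ganter1}. Whether a group can act coherently on $\TD$ is a question about the
automorphism 2-group $\AUT(\TD)$, which was determined by Waldorf in \cite{W}.

To state his result, let $n\geq 1$ and put $W:=\R^{2n}$, $L:=\Z^{2n}$, and $\Uone:=\R/\Z$. We
use the matrices and the bilinear form
\[
J:=\begin{pmatrix}0&0\\E_n&0\end{pmatrix},\qquad I:=J+J^{tr},\qquad [x,y]:=x^{tr}Jy ,
\]
with $E_n$ the unit matrix. The 2-group $\TD$ belongs to the crossed module
$L\times\Uone\to W$, $(m,s)\mapsto m$, in which $x\in W$ acts by $(m,s)\mapsto(m,s-[x,m])$.
The group $\Opm$ consists of all $A\in\GL(2n,\Z)$ with $A^{tr}IA=\eps_AI$ for a sign $\eps_A$,
and $\Onn$ is the subgroup where $\eps_A=1$. The group $\GL(n,\Z)$, the additive group $\so$
of skew-symmetric matrices, and the Klein four-group $K$ embed into $\Opm$ as the matrices
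\[
D_g=\begin{pmatrix}g&0\\0&(g^{tr})^{-1}\end{pmatrix},\qquad
e^B=\begin{pmatrix}E_n&0\\B&E_n\end{pmatrix},\qquad
\begin{pmatrix}\pm E_n&0\\0&\pm E_n\end{pmatrix},
\]
respectively. A further subgroup $V\cong(\Z/2\Z)^n$ is generated by the transpositions
$e_i\leftrightarrow e_{n+i}$ of standard basis vectors.

\begin{theorem}[Waldorf \cite{W}]
\label{th:main}
\leavevmode
\begin{enumerate}[(i)]
\item There is a non-central extension of 2-groups
\[
1\to B\Z^{2n}\to\AUT(\TD)\to\Opm_{dis}\to 1 ,
\]
in which $A\in\Opm$ acts on $\Z^{2n}$ by the matrix $IAI$.
\item It has a canonical, coherently multiplicative splitting when $n=1$, and for every $n$
over each of the subgroups $\so$, $\GL(n,\Z)$, $V$, and $K$.
\item Its class in the group $\coh^3(\Opm,\Z^{2n})$ of such extensions is 2-torsion.
\end{enumerate}
\end{theorem}

An automorphism of $\TD$ comes with a multiplicator, which is essentially a smooth 2-cocycle
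on $W$. In \cite{W} this cocycle is arranged to vanish on the lattice, and the lift of a matrix
$A$ is built from the lower triangular part of a skew-symmetric matrix. Triangular parts behave
badly under a change of basis, and this causes most of the calculations there. We give up the
vanishing on the lattice, and arrange instead that the cocycle is \emph{alternating}. The proof
then has three steps:
\begin{enumerate}[(a)]
\item The Poincar\'e lemma makes every multiplicator alternating (Lemma~\ref{lem:cocycle}).
After that, a single equation, the naturality of the multiplicator, determines all
automorphisms (Lemma~\ref{lem:naturality}). This gives (i).
\item Automorphisms of this form are closed under composition, and each matrix has a preferred
lift. On the subgroups in (ii) these lifts multiply strictly, so that no coherence condition
remains to be checked (Proposition~\ref{prop:split}).
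\item The central element $-E_{2n}$ acts on $\Z^{2n}$ by $-1$. Hence the entire group
$\coh^3(\Opm,\Z^{2n})$ is 2-torsion (Lemma~\ref{lem:centre}).
\end{enumerate}
In contrast to \cite{W}, we need neither crossed intertwiners and their comparison with
monoidal functors, nor smooth group cohomology of tori, and we never write down a 3-cocycle.
From the literature we use only generalities on anafunctors, 2-groups, and group cohomology.

Two other descriptions of these automorphisms are close to the present one. Kim and Saemann
\cite{KS} give an explicit weak 2-group, again in terms of triangular and symmetric matrices.
Ganter \cite{Ganter2} computes the centre-preserving automorphisms of general categorical tori;
she works with weak morphisms of crossed modules, and refers to \cite{W} for the comparison
with the most general smooth morphisms. Several of our ingredients are known.
Lemma~\ref{lem:functors}, the connectedness arguments in Theorem~\ref{th:model}, and the form
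$2\omega_A$ with its product rule \eqref{eq:omega} already occur in \cite{W}.
Lemma~\ref{lem:cocycle} goes back to Bargmann \cite{Bargmann}, and Lemma~\ref{lem:centre} is
the standard ``centre kills'' argument. The group $\Ohat$ in our model is a variant of the
group of lifted lattice isometries from the theory of vertex algebras, see \cite[Ch.~5]{FLM}
and \cite[App.~A]{HM}; the link between categorical tori and that circle of ideas is due to
Ganter \cite{Ganter1,Ganter2}. Our contribution is the direct route from the definition of
$\AUT(\TD)$ to this model, and the resulting proofs of (ii) and (iii).

Waldorf conjectured in \cite{W} that the extension does not split as a whole. The model
decides this too: in Section~\ref{sec:full}, which is not needed for Theorem~\ref{th:main}, we
show that the conjecture holds for $n\geq3$, while the extension does split for $n=2$.

\section{The T-duality 2-group and its automorphisms}
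\label{sec:aut}

We regard $\TD$ as a monoidal Lie groupoid. Its objects are the points of $W$. Its morphisms
are the arrows $x\xrightarrow{s}x+m$ with $m\in L$ and a \emph{label} $s\in\Uone$. Composition
adds labels, and the product is
\begin{equation}
\label{eq:tensor}
\big(x\xrightarrow{s}x+m\big)\otimes\big(y\xrightarrow{s'}y+k\big)
=\big(x+y\xrightarrow{\,s+s'-[x,k]\,}x+y+m+k\big).
\end{equation}
Arrows from an object to itself will be called \emph{loops}; the product of two loops just adds
their labels. Real numbers that occur in labels are read modulo $\Z$.

As in \cite{W}, automorphisms are understood in the most general sense. An object of
$\AUT(\TD)$ is an invertible smooth anafunctor (bibundle) $F\colon\TD\to\TD$ together with a
coherent transformation $\mu\colon F\circ\otimes\Rightarrow\otimes\circ(F\times F)$, the
\emph{multiplicator}. Morphisms are the transformations compatible with the multiplicators, and
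the product is composition.

We recall some standard facts, see \cite[\S3]{Lerman} and \cite[\S2.3]{NW2}. Each smooth
functor determines an anafunctor, compatibly with composition and cartesian products.
Transformations between such anafunctors are the same as smooth natural transformations. An
anafunctor is isomorphic to one of this kind if its left anchor has a smooth section. Finally,
a smooth functor whose anafunctor is invertible, a \emph{weak equivalence}, is in particular an
equivalence of the underlying groupoids.

\begin{lemma}
\label{lem:functors}
Every smooth anafunctor $\TD\to\TD$ is isomorphic to a smooth functor.
\end{lemma}

\begin{proof}
The Lie groupoid $\TD$ is the action groupoid of $L\times\Uone$ on $W$. Therefore the left
anchor is a principal $(L\times\Uone)$-bundle over $W$. It has a smooth section because $W$ is
contractible.
\end{proof}

Up to an equivalence of 2-groups we may thus describe $\AUT(\TD)$ as follows, and we do so from
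now on. An object is a smooth functor $F$ that is a weak equivalence, with a smooth natural
family of arrows $\mu_{x,y}\colon F(x+y)\to F(x)+F(y)$ such that
\begin{equation}
\label{eq:coherence}
(\mu_{x,y}\otimes\id)\circ\mu_{x+y,z}=(\id\otimes\mu_{y,z})\circ\mu_{x,y+z}.
\end{equation}
A morphism $(F,\mu)\to(F',\mu')$ is a smooth natural transformation $\lambda$ such that
\begin{equation}
\label{eq:monoidal}
\mu'_{x,y}\circ\lambda_{x+y}=(\lambda_x\otimes\lambda_y)\circ\mu_{x,y}.
\end{equation}
The composite $F\circ F'$ has the multiplicator $\mu_{F'(x),F'(y)}\circ F(\mu'_{x,y})$.

Given $(F,\mu)$ and any smooth family of arrows $\lambda_x$ with source $F(x)$, naturality and
\eqref{eq:monoidal} define a unique object $(F',\mu')$ for which $\lambda$ is an isomorphism
$(F,\mu)\to(F',\mu')$. We call this \emph{transport along} $\lambda$.

\section{An alternating model for the automorphisms}
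\label{sec:model}

We first normalize cocycles on $W$. Then we define a strict 2-group $\Mn$, and show that it is
equivalent to $\AUT(\TD)$.

\subsection{Smooth cocycles on a vector space}

\begin{lemma}
\label{lem:cocycle}
Let $\eta\colon W\times W\to\Uone$ be a smooth map with
\begin{equation}
\label{eq:cocycle}
\eta(x,y)+\eta(x+y,z)=\eta(y,z)+\eta(x,y+z).
\end{equation}
Then there are an alternating bilinear form $\omega\colon W\times W\to\R$ and a smooth map
$\beta\colon W\to\R$ such that $\eta(x,y)+\beta(x)+\beta(y)-\beta(x+y)=\omega(x,y)$ in $\Uone$.
\end{lemma}

\begin{proof}
Define a real 1-form $\theta$ on $W$ by $\theta_x(v):=\frac{d}{dt}\big|_{0}\,\eta(x,tv)$, and
let $\tau_x$ be the translation by $x$. Differentiating \eqref{eq:cocycle} in $z$ at $z=0$ gives
\begin{equation}
\label{eq:theta}
\tau_x^*\theta-\theta=d\big(\eta(x,-)\big).
\end{equation}
Hence $d\theta$ is translation invariant, that is, $d\theta=2\omega$ for an alternating bilinear
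form $\omega$. The 1-form $\sigma_y(v):=\omega(y,v)$ also satisfies $d\sigma=2\omega$. By the
Poincar\'e lemma $\theta=\sigma+d\beta$, and we choose $\beta$ with $\beta(0)=-\eta(0,0)$ in
$\Uone$. Since $\tau_x^*\sigma-\sigma=d(\omega(x,-))$, equation \eqref{eq:theta} says that
\[
\eta(x,y)+\beta(x)+\beta(y)-\beta(x+y)-\omega(x,y)
\]
does not depend on $y$. At $y=0$ it equals $\eta(x,0)-\eta(0,0)$, which is zero by
\eqref{eq:cocycle} with $y=z=0$.
\end{proof}

\subsection{A 2-group of lifted matrices}

Let $A\in\GL(2n,\Z)$ and $\eps=\pm1$. Because $x^{tr}Ix=2[x,x]$, we have
\begin{equation}
\label{eq:criterion}
\eps[x,y]-[Ax,Ay]\ \text{ is alternating}\quad\Longleftrightarrow\quad A^{tr}IA=\eps I .
\end{equation}
So every $A\in\Opm$ defines an alternating form
\[
\omega_A(x,y):=\tfrac12\big(\eps_A[x,y]-[Ax,Ay]\big),
\]
whose values on $L\times L$ lie in $\frac12\Z$. Adding and subtracting
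$\frac12\eps_A[A'x,A'y]$ shows that
\begin{equation}
\label{eq:omega}
\omega_{AA'}(x,y)=\omega_A(A'x,A'y)+\eps_A\,\omega_{A'}(x,y).
\end{equation}

\begin{definition}
Let $\Ohat$ be the set of pairs $(A,u)$, where $A\in\Opm$ and $u\colon L\to\Uone$ satisfies
\begin{equation}
\label{eq:u}
u(m+k)=u(m)+u(k)+\omega_A(m,k).
\end{equation}
By \eqref{eq:omega} it is a group under
\[
(A,u)\cdot(A',u'):=(AA',\,u\circ A'+\eps_Au').
\]
The strict 2-group $\Mn$ has $\Ohat$ as its group of objects, and has morphisms only between
pairs with the same matrix. A morphism $(A,u_1)\to(A,u_2)$ is a linear form $\ell\colon W\to\R$
with $u_2=u_1+\ell|_L$. Composition is addition. The product of a morphism $\ell$ over $A$ and a
morphism $\ell'$ over $A'$ is $\ell\circ A'+\eps_A\ell'$.
\end{definition}

\subsection{Identification with the automorphism 2-group}

\begin{lemma}
\label{lem:naturality}
Let $A\in\GL(2n,\Z)$ and $\eps=\pm1$, let $f\colon W\times L\to\Uone$ be smooth, and let
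$\omega$ be an alternating bilinear form on $W$. Put
\begin{equation}
\label{eq:F}
F\big(x\xrightarrow{s}x+m\big):=\big(Ax\xrightarrow{\,\eps s+f(x,m)\,}Ax+Am\big),
\end{equation}
and let $\mu_{x,y}$ be the loop at $Ax+Ay$ with label $\omega(x,y)$. Then $(F,\mu)$ is an object
of $\AUT(\TD)$ if and only if there is a map $u$ with $(A,u)\in\Ohat$ and
\[
\eps=\eps_A,\qquad\omega=\omega_A,\qquad f(x,m)=u(m)+\omega_A(x,m).
\]
\end{lemma}

\begin{proof}
For the two arrows $a$ and $b$ on the left of \eqref{eq:tensor}, naturality of $\mu$ is the
equation $\mu_{x+m,y+k}\circ F(a\otimes b)=(F(a)\otimes F(b))\circ\mu_{x,y}$. On labels it reads
\begin{equation}
\label{eq:nat1}
\omega(x+m,y+k)+f(x+y,m+k)-\eps[x,k]=f(x,m)+f(y,k)-[Ax,Ak]+\omega(x,y).
\end{equation}
Suppose that $(F,\mu)$ is an object. Since $F$ preserves identities, $f(y,0)=0$. Setting
$x=k=0$ in \eqref{eq:nat1} therefore gives
\[
f(y,m)=u(m)+\omega(y,m),\qquad\text{where } u(m):=f(0,m).
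\]
For $f$ of this shape, \eqref{eq:nat1} is equivalent to
\begin{equation}
\label{eq:nat2}
u(m+k)-u(m)-u(k)+\omega(m,k)=\eps[x,k]-[Ax,Ak]-2\omega(x,k)\qquad\text{in }\Uone .
\end{equation}
The left side does not involve $x$. The right side is thus a real linear function of $x$ that is
constant modulo $\Z$, and so it is zero. As $L$ spans $W$, we get
$2\omega(x,y)=\eps[x,y]-[Ax,Ay]$ for all $x,y\in W$. By \eqref{eq:criterion} this means that
$A\in\Opm$, $\eps=\eps_A$, and $\omega=\omega_A$. The vanishing of the left side of
\eqref{eq:nat2} is then equivalent to \eqref{eq:u}, because $2\omega_A(m,k)\in\Z$.

Conversely, assume the stated conditions. That $F$ preserves composition means
$f(x,m+k)=f(x,m)+f(x+m,k)$, and this is \eqref{eq:u}. So $F$ is a smooth functor, and visibly an
isomorphism of Lie groupoids. Both sides of \eqref{eq:nat2} vanish, so $\mu$ is natural.
Finally, \eqref{eq:coherence} is the identity \eqref{eq:cocycle} for $\omega$, which holds for
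every bilinear form.
\end{proof}

We write $F_{A,u}$ for the automorphism, including its multiplicator, that
Lemma~\ref{lem:naturality} attaches to $(A,u)\in\Ohat$.

\begin{theorem}
\label{th:model}
Send $(A,u)$ to $F_{A,u}$, and a morphism $\ell$ to the family of loops with labels $\ell(x)$.
This defines a strict 2-group homomorphism $\Mn\to\AUT(\TD)$, and it is an equivalence.
\end{theorem}

\begin{proof}
\emph{It is a fully faithful functor.} A morphism $F_{A,u}\to F_{A',u'}$ consists of arrows
$Ax\to A'x$. These exist for all $x$ only if $(A'-A)W\subseteq L$, that is, if $A=A'$. They are
then loops, given by a smooth map $\beta\colon W\to\Uone$. Condition \eqref{eq:monoidal} says
that $\beta$ is additive, in other words that it is the reduction of a unique linear form
$\ell$. Naturality says that $\beta(x+m)+u(m)=u'(m)+\beta(x)$, which is $u'=u+\ell|_L$.

\emph{It is strictly multiplicative.} The composite $F_{A,u}\circ F_{A',u'}$ sends
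$x\xrightarrow{s}x+m$ to the arrow with label
\[
\eps_A\big(\eps_{A'}s+u'(m)+\omega_{A'}(x,m)\big)+u(A'm)+\omega_A(A'x,A'm),
\]
and its multiplicator has the label $\omega_A(A'x,A'y)+\eps_A\omega_{A'}(x,y)$. By
\eqref{eq:omega} it is the automorphism attached to $(A,u)\cdot(A',u')$. The horizontal composite
of the transformations given by $\ell$ and $\ell'$ has the labels $\ell(A'x)+\eps_A\ell'(x)$,
as required.

\emph{It is essentially surjective.} Let $(F,\mu)$ be any object. Since the arrow $\mu_{x,y}$
exists, $F(x)+F(y)-F(x+y)$ lies in $L$. By continuity it is constant, with value $F(0)$. After
transport along the arrows $F(x)\xrightarrow{0}F(x)-F(0)$, the functor $F$ is additive on
objects. So $F(x)=Ax$ for a real matrix $A$. Now each $\mu_{x,y}$ is a loop, and by
\eqref{eq:coherence} the labels $\eta(x,y)$ of these loops satisfy \eqref{eq:cocycle}. We
transport once more, along the loops with the labels $\beta(x)$ from Lemma~\ref{lem:cocycle}.
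By \eqref{eq:monoidal} this turns $\eta$ into an alternating form $\omega$.

Since $F$ is an equivalence, $Ax\in L$ holds if and only if $x\in L$. Hence $A$ is injective and
$AL=L$, so $A\in\GL(2n,\Z)$. For the same reason $F$ acts on the labels of the loops at $x$ by
a continuous automorphism of $\Uone$. This is a sign $\eps$, which by continuity does not depend
on $x$. Every arrow is a loop followed by an arrow with label $0$, so $F$ has the form
\eqref{eq:F}. By Lemma~\ref{lem:naturality}, $(F,\mu)=F_{A,u}$ for some $(A,u)\in\Ohat$.
\end{proof}

\section{Classification of the extension}
\label{sec:class}

We deduce Theorem~\ref{th:main} from Theorem~\ref{th:model}. Recall that an extension
$1\to BM\to\Gamma\to G_{dis}\to1$ is a 2-group $\Gamma$ together with identifications of its
group $\pi_0\Gamma$ of isomorphism classes with $G$, and of the automorphism group
$\pi_1\Gamma$ of its unit with $M$. Conjugation makes $M$ a $G$-module, and the extension is
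central if this module is trivial. Extensions with a given module are classified by their
k-invariant in $\coh^3(G,M)$ \cite[\S8.3]{BL}. A coherently multiplicative splitting over a
subgroup $G'\subseteq G$ is a 2-group homomorphism $G'_{dis}\to\Gamma$ that induces the
inclusion on $\pi_0$.

\subsection{The homotopy groups}

\begin{lemma}
\label{lem:lift}
For every $A\in\Opm$ there is exactly one solution $u_A$ of \eqref{eq:u} that vanishes on
$e_1,\dots,e_{2n}$, namely
\begin{equation}
\label{eq:uA}
u_A(m):=\sum_{i>j}\omega_A(e_i,e_j)\,m_im_j .
\end{equation}
Every object $(A,u)$ of $\Mn$ is isomorphic to $S(A):=(A,u_A)$.
\end{lemma}

\begin{proof}
We have $u_A(m+k)-u_A(m)-u_A(k)=\sum_{i>j}\omega_A(e_i,e_j)(m_ik_j+m_jk_i)$. The coefficients
lie in $\frac12\Z$, so modulo $\Z$ the plus sign may be replaced by a minus sign. The sum then
becomes $\omega_A(m,k)$. Two solutions of \eqref{eq:u} differ by a homomorphism $L\to\Uone$.
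Such a homomorphism is determined by its values on the basis, and lifting these values to $\R$
exhibits it as $\ell|_L$ for a linear form $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(i)]
By Lemma~\ref{lem:lift} the projection $(A,u)\mapsto A$ induces an isomorphism
$\pi_0\Mn\cong\Opm$. The automorphisms of the unit $(E_{2n},0)$ are the linear forms that are
integral on $L$. These are the forms $\ell(x)=p^{tr}x$ with $p\in\Z^{2n}$, so
$\pi_1\Mn\cong\Z^{2n}$. Conjugation by $(A,u)$ takes $\ell$ to $\eps_A\,\ell\circ A^{-1}$, and
hence $p$ to $\eps_A(A^{tr})^{-1}p=IAIp$. In particular $-E_{2n}$ acts by $-1$, and the
extension is not central.
\end{proof}

\subsection{The canonical splittings}

\begin{proposition}
\label{prop:split}
The section $S\colon\Opm\to\Ohat$ is a group homomorphism on each of the following subgroups:
\begin{enumerate}[(a)]
\item the group of all signed permutation matrices in $\Opm$,
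\item $\GL(n,\Z)$,
\item $\so$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $S(A)\cdot S(A')=(AA',u_A\circ A'+\eps_Au_{A'})$. By the uniqueness in
Lemma~\ref{lem:lift}, this equals $S(AA')$ as soon as $u_A(A'e_j)=0$ for all $j$.

In case (a), $A'e_j=\pm e_i$ for some $i$, and \eqref{eq:uA} vanishes there. In case (b),
$A=D_g$ preserves $[-,-]$, so $\omega_A=0$ and $u_A=0$. In case (c), $A=e^B$ has
$\omega_A(x,y)=\frac12\sum_{i,j\leq n}B_{ij}x_iy_j$. Thus $u_A$ depends only on the first $n$
coordinates. The matrix $A'=e^{B'}$ leaves these unchanged, so $u_A(A'e_j)=u_A(e_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(ii)]
On the subgroups of Proposition~\ref{prop:split}, the assignment $A\mapsto F_{A,u_A}$ is a
strict 2-group homomorphism to $\AUT(\TD)$, and hence a coherently multiplicative splitting.
The groups $V$ and $K$ consist of signed permutation matrices. So does
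$\mathrm{O}^{\pm}(1,1,\Z)$: a column $x$ of one of its elements is a primitive vector with
$x_1x_2=[x,x]=0$.
\end{proof}

\begin{remark}
These splittings are isomorphic to the canonical ones of \cite{W}. Let $q_A\colon W\to\R$ be the
quadratic form given by the formula \eqref{eq:uA}. Transport of $F_{A,u_A}$ along the loops with
labels $-q_A(x)$ produces the multiplicator $\eta_A(x,y)=\sum_{i>j}2\omega_A(e_i,e_j)x_iy_j$ and
the map $f(x,m)=-\eta_A(m,x)$. This is the lift of $A$ chosen in \cite{W}. Our equalities
$S(A)S(A')=S(AA')$ become isomorphisms with labels $h:=q_A\circ A'+\eps_Aq_{A'}-q_{AA'}$, while
those of \cite{W} have labels $h(x)-\sum_jh(e_j)x_j$. The two agree, since the proof of
Proposition~\ref{prop:split} shows that $h(e_j)=q_A(A'e_j)$ is zero already in $\R$.
\end{remark}

\subsection{Two-torsion}

\begin{lemma}
\label{lem:centre}
If a central element $z$ of a group $G$ acts on a $G$-module $M$ by $-1$, then
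$2\cdot\coh^p(G,M)=0$ for all $p$.
\end{lemma}

\begin{proof}
For every $z\in G$, the map sending a cochain $c$ to
$(g_1,\dots,g_p)\mapsto z\cdot c(z^{-1}g_1z,\dots,z^{-1}g_pz)$ induces the identity on
$\coh^p(G,M)$ \cite[III.8]{Brown}. Under our assumptions this map is $c\mapsto-c$.
\end{proof}

Theorem~\ref{th:main}\,(iii) is the case $G=\Opm$, $M=\Z^{2n}$, $z=-E_{2n}$, and $p=3$. This
completes the proof of Theorem~\ref{th:main}.

\section{The splitting problem for the full group}
\label{sec:full}

We finish with an application of the model to the question left open in \cite{W}. The answer is
an integral counterpart of a theorem of Griess \cite{Griess}, by which the automorphism group of
an extraspecial group of order $2^{1+2n}$ splits over the inner automorphisms only in small
cases. We do not use that theorem.

\begin{theorem}
The extension of Theorem~\ref{th:main} splits if $n\leq2$. If $n\geq3$, it does not split even
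over $\Onn$; in particular, its k-invariant then has order exactly two.
\end{theorem}

\begin{proof}
The case $n=1$ is part of Theorem~\ref{th:main}. Let $n=2$. The failure of $S$ to be a
homomorphism is measured by the 2-cocycle
\[
c(A,A'):=(u_A\circ A'+\eps_Au_{A'}-u_{AA'})\circ(AA')^{-1}
\ \in\ \mathrm{Hom}(L,\tfrac12\Z/\Z).
\]
By \eqref{eq:uA}, $u_A(m)\in\frac12\Z/\Z$ depends only on $A$ and $m$ modulo $2$. So $c$ is
pulled back from a cocycle $\bar c$ on the image $\bar G$ of $\mathrm{O}^{\pm}(2,2,\Z)$ in the
orthogonal group $\mathrm{O}_4^+(\mathbb{F}_2)$ of the form $x_1x_3+x_2x_4$. The latter group
has order $72$. The eight permutation matrices that preserve this form therefore make up a
subgroup of odd index in $\bar G$, and $\bar c$ vanishes on it by
Proposition~\ref{prop:split}\,(a). Restriction to a subgroup of odd index is injective on
cohomology with coefficients killed by $2$ \cite[III.10]{Brown}. Hence $\bar c$ and $c$ are
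coboundaries, and $S$ can be corrected to a group homomorphism.

Let $n\geq3$, and suppose that there is a splitting over $\Onn$. It consists of objects
$(A,v_A)$ of $\Mn$ and coherent morphisms
$\ell_{A,A'}\colon(A,v_A)\cdot(A',v_{A'})\to(AA',v_{AA'})$. Coherence says that the forms
$\ell_{A,A'}\circ(AA')^{-1}$ are a 2-cocycle with values in the real vector space $W^*$. By
Lemma~\ref{lem:centre} we have $\coh^2(\Onn,W^*)=0$. So
$\ell_{A,A'}=b_A\circ A'+b_{A'}-b_{AA'}$ for suitable linear forms $b_A$. Replacing $v_A$ by
$v_A+b_A|_L$ we achieve
\begin{equation}
\label{eq:strict}
v_{AA'}=v_A\circ A'+v_{A'}\qquad\text{for all }A,A'\in\Onn .
\end{equation}

Let $R$ be the transposition $e_1\leftrightarrow e_{n+1}$, and put $v:=v_R$ and
$a:=e_1+e_{n+1}$. The form $\omega_R(x,y)=\frac12(x_{n+1}y_1-x_1y_{n+1})$ vanishes on the fixed
lattice $L^R$, so $v$ is additive on $L^R$. From $R^2=E_{2n}$ and \eqref{eq:strict} we get
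$v\circ R+v=0$, and thus
\[
v(a)=v(e_1)+v(e_{n+1})+\omega_R(e_1,e_{n+1})=\tfrac12\qquad\text{in }\Uone .
\]
On the other hand, if $C\in\Onn$ commutes with $R$, then \eqref{eq:strict} gives
$v\circ C+v_C=v_C\circ R+v$. Hence $v(Cm-m)=0$ for all $m\in L^R$. We apply this to the Eichler
transformations
\[
C_w(x):=x+\langle x,e_2\rangle w-\big(\langle x,w\rangle+[w,w]\langle x,e_2\rangle\big)e_2,
\qquad w\in\{a,e_3\},
\]
where $\langle x,y\rangle:=x^{tr}Iy$. They lie in $\Onn$ because
$\langle e_2,e_2\rangle=\langle w,e_2\rangle=0$, and they commute with $R$ because $R$ fixes
$e_2$ and $w$. We have
\[
C_a(e_{n+2})-e_{n+2}=a-e_2\qquad\text{and}\qquad C_{e_3}(e_{n+3})-e_{n+3}=-e_2 .
\]
So $v$ vanishes on $a-e_2$ and on $-e_2$, and therefore on $a$. This is a contradiction.
\end{proof}

\end{document}
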